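\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\SP}{\mathsf{SP}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{An Exact Kleene Theorem for Pomset Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomset automata (PAs) are an operational model for programs that fork and join.
Kapp\'e, Brunet, Luttik, Silva and Zanasi translated finitely supported PAs into series-parallel rational expressions, under a sufficient condition called well-nestedness.

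We remove this hypothesis.
A state has an equivalent expression if and only if its language has bounded depth and certain context-free word languages, its sequential slices, are rational.
Whenever all states of a finite PA have expressions, these can be computed.
The set of such PAs is $\Sigma^0_1$-complete, so no decidable condition describes it.
On a structurally defined class that properly contains the well-nested PAs, we decide rationality in polynomial time and obtain expressions of size $2^{O(|A|)}$, which is optimal.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Concurrent Kleene Algebra~\cite{hmsw} extends the algebra of rational expressions with parallel composition and parallel iteration.
Without the exchange law, its terms denote languages of partially ordered multisets, and are called \emph{series-parallel rational expressions} (\emph{spr-expressions}).
Kapp\'e, Brunet, Luttik, Silva and Zanasi~\cite{kblsz} proved a Kleene theorem for them: they describe the same languages as the finitely supported \emph{pomset automata} (\emph{PAs}) that are \emph{well-nested}.

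Some hypothesis is needed, because finite PAs accept all context-free pomset languages.
Well-nestedness, however, rules out many automata that do have expressions.
A single state that either reads a letter or forks into two copies of itself is already excluded.
This leaves three questions: which PAs have expressions, when can the expressions be computed, and how large must they be?

Our main result answers the first question for every finitely supported PA (Theorem~\ref{thm:main}).
Fix the surroundings of one thread, and let that thread run through sequences of blocks taken from a finite set.
The accepted sequences form a word language, which we call a \emph{sequential slice}.
We show that a state has an expression if and only if its language has bounded depth and all its sequential slices are rational.
Bounded depth can be tested in polynomial time, so all remaining difficulty comes from words.
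With two further conditions, the characterisation also holds without finite support.

For the second question, the translation of~\cite{kblsz} finds an expression for every state of a well-nested PA.
We give an algorithm that does so for every finite PA for which such expressions exist (Theorem~\ref{thm:effective}).
One would like to describe these automata by a decidable condition.
The known undecidability of rationality concerns a single state, and does not settle this.
We prove that no such condition exists, even for automata that accept only words (Theorem~\ref{thm:undecidable}).

For the third question, there is no computable bound in general.
The cause is a single kind of recursion, which we call \emph{two-sided}.
In its absence, rationality is decidable in polynomial time, and the worst-case size of an expression is $2^{\Theta(|A|)}$, where $|A|$ counts states and transitions (Theorem~\ref{thm:pure}).
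An equivalent well-nested PA, if one exists, can then be built in polynomial time.

\medskip
Section~\ref{sec:prelim} fixes notation and introduces slices, and Section~\ref{sec:pa} classifies the recursion in a PA.
Sections~\ref{sec:a2e} and~\ref{sec:e2a} treat the two directions of the Kleene theorem.
Section~\ref{sec:undec} proves undecidability.
Related and further work are discussed in Sections~\ref{sec:related} and~\ref{sec:further}.
One combinatorial proof is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix a finite non-empty alphabet $\Sigma$.
Throughout, $\circ$ stands for one of the operators $\cdot$ and $\parallel$, and $\bullet$ for the other.

\subsection{Pomsets}

A \emph{pomset} is a finite $\Sigma$-labelled poset, up to isomorphism.
The \emph{parallel composition} $U\parallel V$ is the disjoint union of $U$ and $V$.
The \emph{sequential composition} $U\cdot V$ in addition puts all of $U$ below all of $V$.
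The set $\SP$ of \emph{series-parallel} pomsets is generated by these operators from the letters and the empty pomset $1$.
All pomsets below belong to $\SP$.

A pomset is \emph{$\circ$-composite} if it equals $V\circ W$ with $V,W\neq1$, and \emph{$\circ$-prime} if it is neither empty nor $\circ$-composite.

\begin{lemma}[\cite{gischer,ls}]\label{lem:factor}
A non-empty pomset is exactly one of the following: a letter, $\cdot$-composite, or $\parallel$-composite.
It has a unique factorisation into $\cdot$-primes, and a factorisation into $\parallel$-primes that is unique up to order.
\end{lemma}

The \emph{depth} $\partial(U)$ is $0$ for the empty pomset and $1$ for a letter.
For a $\circ$-composite pomset, it is one more than the largest depth of its $\circ$-prime factors.
Two consequences will be used.
First, composing $U$ with a non-empty pomset by $\circ$ never lowers its depth, and raises it if $U$ is $\circ$-prime.
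Second, any $\circ$-product of pomsets of depth at most $d$ has depth at most $d+1$.

\subsection{Series-parallel rational expressions}

The spr-expressions are given by
\[
e,f ::= 0 \mid 1 \mid a\in\Sigma \mid e+f \mid e\cdot f \mid e\parallel f \mid e^* \mid e^\dagger .
\]
The language $\sem e\subseteq\SP$ is obtained by reading $0$ as the empty set, $+$ as union, the compositions pointwise, and $*$ and $\dagger$ as sequential and parallel iteration.
Such a language is an \emph{spr-language}.
By induction on expressions, every spr-language has bounded depth.
The \emph{size} of an expression is the number of nodes in its syntax tree.

\begin{theorem}[Laurence and Struth~\cite{ls}]\label{thm:ls}
Given spr-expressions $e$ and $f$, one can decide whether $\sem e=\sem f$, and compute an spr-expression for $\sem e\setminus\sem f$.
\end{theorem}

We call a word language \emph{semilinear} if its Parikh image is.
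Context-free word languages are semilinear~\cite{parikh}, and semilinear sets of vectors are closed under Boolean operations~\cite{gs}.
A semilinear set, read as a set of multisets, is denoted by an expression whose only operators are $+$, $\parallel$ and $\dagger$.

\subsection{Quotients and slices}

A \emph{context} is built from the hole $\square$ by finitely many \emph{steps} $C\mapsto V\cdot C$, $C\mapsto C\cdot V$ or $C\mapsto V\parallel C$, with $V$ a non-empty pomset.
We write $C[U]$ for the result of putting $U$ in the hole.
A context is \emph{$\circ$-guarded} if it is $\square$ or its innermost step uses $\bullet$.

\begin{definition}
Let $\cU\subseteq\SP$.
A \emph{$\circ$-quotient} of $\cU$ is a set
\[
\set{U : U \text{ is $\circ$-composite and } C[U]\in\cU},
\]
where $C$ is a $\circ$-guarded context.
For $\cK\subseteq\SP$ and a finite set $\Delta$ of $\circ$-primes, regarded as an alphabet, we define the word language
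\[
\cK|^\circ_\Delta=\set{u_1\dots u_m\in\Delta^* : m\geq2,\ u_1\circ\dots\circ u_m\in\cK}.
\]
If $\cK$ is a $\circ$-quotient of $\cU$, then $\cK|^\circ_\Delta$ is a \emph{slice} of $\cU$.
It is called \emph{sequential} or \emph{parallel} according to $\circ$.
\end{definition}

For instance, the context $c\parallel\square$ shows that $\set{a^nb^n:n\geq1}$ is a sequential slice of $\set{c\parallel a^nb^n:n\geq1}$.

\section{Pomset automata}\label{sec:pa}

We recall the model of~\cite{kblsz}.

\begin{definition}
A \emph{pomset automaton} $A$ consists of a set of states $Q$, accepting states $F\subseteq Q$, and functions $\delta:Q\times\Sigma\to Q$ and $\gamma:Q^3\to Q$.
There are states $\bot\notin F$ and $\top\in F$ such that $\delta$ and $\gamma$ return $\bot$ when their first argument is $\bot$ or $\top$.
The languages $L_A(q)$ are the least solution of
\begin{equation}\label{eq:pa}
\begin{split}
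L_A(q)={}&\set{1: q\in F}\ \cup\ \bigcup_{a\in\Sigma} a\cdot L_A(\delta(q,a))\\
&\cup\ \bigcup_{r,s\in Q}\bigl(L_A(r)\parallel L_A(s)\bigr)\cdot L_A(\gamma(q,r,s)).
\end{split}
\end{equation}
\end{definition}

This agrees with the definition by traces; see~\cite[Section~6]{kblsz}.
A \emph{transition} is an entry of $\delta$ or $\gamma$ whose value is not $\bot$.
A transition $(q,r,s)$ of $\gamma$ is a \emph{fork}, with \emph{threads} $r$ and $s$.
For finite $A$, we let $|A|$ be the number of states plus the number of transitions.

Let $\preceq$ be the least preorder with $\delta(q,a)\preceq q$ and $\gamma(q,r,s)\preceq q$ for all arguments, and $r,s\preceq q$ for all forks $(q,r,s)$.
Its strict part is $\prec$.
The PA is \emph{finitely supported} if each state has finitely many states below it.
Keeping only the states below $q$, together with $\bot$ and $\top$, then gives a finite PA in which these states have the same languages.

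A state $q$ is \emph{sequential} if $r,s\prec q$ for each fork $(q,r,s)$.
An accepting state $q$ that is not sequential is \emph{recursive} if all its transitions are forks $(q,r,q)$ with $r\prec q$ and $\gamma(q,r,q)=\top$.
A PA is \emph{well-nested} if each state is sequential or recursive.

\subsection{The grammar of an automaton}

Let $A$ be finite.
We turn~\eqref{eq:pa} into a grammar.
Its variables are the states, a variable $X_a$ for each letter on a transition, and a variable $X_t$ for each fork $t=(q,r,s)$.
It has the rules $q\to1$ for $q\in F$ and, for the transitions,
\[
q\to X_a\cdot\delta(q,a),\qquad X_a\to a,\qquad q\to X_t\cdot\gamma(q,r,s),\qquad X_t\to r\parallel s .
\]
For each rule $X\to Y\circ Z$, add $X\to Y$ if $Z$ derives $1$, and $X\to Z$ if $Y$ derives $1$.
Then delete the rules $q\to1$.
Finally, delete the variables that now derive nothing, with the rules that mention them.

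The resulting grammar $G_A$ is computed in polynomial time and has $O(|A|)$ rules, of the forms $X\to a$, $X\to Y$ and $X\to Y\circ Z$.
Each variable $X$ generates a non-empty set $L(X)$ of non-empty pomsets, and
\begin{equation}\label{eq:vars}
L(q)=L_A(q)\setminus\set1,\qquad L(X_t)=(L_A(r)\parallel L_A(s))\setminus\set1 .
\end{equation}
A deleted state has language $\emptyset$ or $\set1$.
We regard nothing as reachable from it; our claims about such a state are then trivial.

\subsection{Components}

Draw an edge from $X$ to $Y$ for each occurrence of $Y$ in the right-hand side of a rule for $X$.
The edge is \emph{neutral} for $X\to Y$, \emph{left} for $X\to Z\cdot Y$, \emph{right} for $X\to Y\cdot Z$, and \emph{parallel} if the rule uses $\parallel$.

\begin{definition}
A \emph{component} of $A$ is a strongly connected component of this graph, with the edges inside it.
A component is
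\begin{itemize}
\item \emph{mixed} if it has a parallel edge and also a left or right edge;
\item \emph{two-sided} if it has a left edge and a right edge, but no parallel edge;
\item \emph{pure} otherwise, that is, if its non-neutral edges are all of one kind.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:wn}
If $A$ is well-nested, then all its components are pure.
If no thread of a fork of $A$ accepts $1$, then no component is two-sided.
\end{lemma}
\begin{proof}
The variables $X_a$ lie on no cycle.
Hence a right or parallel edge inside a component meets a variable $X_t$ that lies on a cycle.

Let $A$ be well-nested, and let $X_t$ lie on a cycle, where $t=(q,r,s)$.
The cycle enters $X_t$ from $q$ and continues to $r$ or $s$, so $q\preceq r$ or $q\preceq s$.
Thus $q$ is recursive.
Its component then consists of $q$ and variables of its forks.
Since $\top$ has been deleted, this component has only neutral and parallel edges.

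If no thread accepts $1$, then all edges leaving a variable $X_t$ are parallel.
A component with a right edge therefore has a parallel edge.
\end{proof}

\begin{example}
The PA with transitions $\delta(q,a)=\top$ and $\gamma(q,q,q)=\top$, where $q\notin F$, has only pure components but is not well-nested.
The language of $q$ is $\sem{a\parallel a^\dagger}$.
\end{example}

\begin{lemma}\label{lem:depth}
The language $L_A(q)$ has bounded depth if and only if no mixed component is reachable from $q$.
This is decidable in polynomial time.
\end{lemma}
\begin{proof}
An edge from $X$ to $Y$ gives a context $C$ with $C[L(Y)]\subseteq L(X)$.
It is $\square$ for a neutral edge, and otherwise has one step, which uses the operator of the rule.
A mixed component has a closed walk that involves both operators.
If it is reachable, repeating this walk gives elements of $L(q)$ built from a non-empty pomset by steps whose operator changes arbitrarily often.
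No step lowers the depth, and each change of operator raises it.

For the converse, we use induction over the components.
Let $K$ be a component that is not mixed, and let $d\geq1$ bound the depth for all variables outside $K$ that are reachable from it.
The binary rules of $K$ with a variable of $K$ on the right all use the same operator $\circ$.
So a pomset generated from $K$ is a $\circ$-product of pomsets that come from a variable outside $K$, or from a rule with no variable of $K$ on the right.
Its depth is at most $d+2$.
\end{proof}

\section{Automata to expressions}\label{sec:a2e}

In this section, $A$ is a finite PA unless stated otherwise.

\subsection{Rational slices}

We cannot build an expression for $q$ from expressions for the states below it, because those need not exist.
Instead we work with the quotients of $L_A(q)$.
The first step is to see that every derivation respects a guarded hole.

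\begin{lemma}\label{lem:cut}
Let $C$ be $\circ$-guarded, let $U$ be $\circ$-composite, and let $C[U]\in L(X)$.
There is a variable $Y$ with $U\in L(Y)$ and $C[L(Y)]\subseteq L(X)$.
\end{lemma}
\begin{proof}
Fix a poset representing $C[U]$, and let $M$ be the set of points of $U$.
Call two distinct points \emph{linked} if they are comparable (when $\circ$ is $\cdot$) or incomparable (when $\circ$ is $\parallel$).
A \emph{module} is a set of points such that each outside point is below all of it, above all of it, or incomparable to all of it.

A derivation tree assigns a module to each of its nodes.
Take the lowest node whose module $N$ contains $M$, and let $Y$ be its label.
As $|M|\geq2$, this node is binary and $M$ meets the modules of both children.
By Lemma~\ref{lem:factor}, its operator is $\circ$.
Hence every point of $N$ is linked to some point of $M$.

We claim that $N=M$.
This is clear if $C=\square$.
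Otherwise, let $M'$ be the set of points added by the innermost step of $C$.
Then $M\cup M'$ is a module, and no point of $M'$ is linked to a point of $M$.
In particular, $M'$ is disjoint from $N$.
Pick $y\in M'$ and suppose that $x\in N\setminus M$.
The point $x$ lies outside $M\cup M'$ and is linked to a point of it, so $x$ is linked to $y$.
But $y$ lies outside $N$ and is not linked to the points of $M\subseteq N$, so $y$ is not linked to $x$.
This contradiction proves the claim.

The subtree at our node thus derives $U$.
Replacing it with a derivation of any $V\in L(Y)$ gives a derivation of $C[V]$.
\end{proof}

\begin{lemma}\label{lem:slices}
The following hold for every state $q$.
\begin{enumerate}
\item[(i)] Each $\circ$-quotient of $L_A(q)$ is the set of $\circ$-composite elements of a union of languages $L(Y)$.
In particular, there are finitely many quotients.
\item[(ii)] Its sequential slices are context-free and its parallel slices are semilinear.
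\item[(iii)] If all components of $A$ are pure, its sequential slices are rational.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the union over all $Y$ with $C[L(Y)]\subseteq L(q)$, and apply Lemma~\ref{lem:cut}.

By (i), it suffices to prove (ii) and (iii) for the languages $L(Y)|^\circ_\Delta$.
Form a word grammar over $\Delta$ with the unit rules of $G_A$, a rule $X\to X'X''$ for each rule $X\to X'\circ X''$, and a rule $X\to u$ for each $u\in\Delta\cap L(X)$.
If $X$ derives $u_1\dots u_m$ in it, then $u_1\circ\dots\circ u_m\in L(X)$.

The converse holds too, up to reordering the word when $\circ$ is $\parallel$.
We use induction on the derivation in $G_A$.
If $m=1$, we have the rule $X\to u_1$.
If $m\geq2$, the first rule is a unit rule or uses $\circ$.
In the latter case, Lemma~\ref{lem:factor} shows that it divides the factors $u_i$ between its two variables.

This proves (ii), using Parikh's theorem.
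If all components are pure, no closed walk has both a left and a right edge.
The word grammar for $\cdot$ is then not self-embedding, so its languages are rational~\cite{chomsky}.
\end{proof}

The next lemma assembles an expression from slices.
It applies to any pomset language.

\begin{lemma}\label{lem:glue}
Suppose that $\cU\subseteq\SP$ has bounded depth and finitely many quotients, that its sequential slices are rational, and that its parallel slices are semilinear.
Then $\cU$ is an spr-language.
\end{lemma}
\begin{proof}
Define an equivalence $\approx$ on non-empty pomsets.
A letter is equivalent only to itself.
A $\circ$-composite pomset is equivalent to the $\circ$-composite pomsets that lie in the same $\circ$-quotients.
There are finitely many classes.
Since $\square$ is guarded for both operators, $\cU\setminus\set1$ is a union of classes.

We claim that, for $m\geq2$ and $\circ$-primes $u_i\approx v_i$,
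\begin{equation}\label{eq:compat}
u_1\circ\dots\circ u_m\approx v_1\circ\dots\circ v_m .
\end{equation}
It suffices to change one factor $u_i$ to $v_i\neq u_i$.
Both are then $\bullet$-composite.
For any context $C$, the context $C'=C[u_1\circ\dots\circ\square\circ\dots\circ u_m]$, with the hole in position $i$, is $\bullet$-guarded.
Hence $C'[u_i]\in\cU$ if and only if $C'[v_i]\in\cU$, which proves~\eqref{eq:compat}.

Let $\Delta_\circ$ contain one representative $u$ of each class $[u]$ of $\circ$-primes.
Let $\cK$ be a class of $\circ$-composite pomsets, and put $W_\cK=\cK|^\circ_{\Delta_\circ}$.
Within the words of length at least two, $W_\cK$ is a Boolean combination of slices.
If $\circ$ is $\cdot$, it is therefore rational.
If $\circ$ is $\parallel$, it is semilinear, because parallel slices are closed under permutation and so their Boolean combinations commute with taking Parikh images.

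In both cases there is an expression $r_\cK$ over $\Delta_\circ$, using only $+$, $\circ$ and the iteration of $\circ$, that denotes $W_\cK$ as a set of words or multisets.
By~\eqref{eq:compat}, the class $\cK$ consists exactly of the products $v_1\circ\dots\circ v_m$ with $v_i\in[u_i]$ and $u_1\dots u_m\in W_\cK$.

Put $e_{\cK,0}=0$ for every class, and
\[
e_{\set a,d+1}=a,\qquad e_{\cK,d+1}=r_\cK\bigl[u:=e_{[u],d}\bigr]_{u\in\Delta_\circ}
\]
for letters and for classes of $\circ$-composite pomsets, respectively.
By induction on $d$, the expression $e_{\cK,d}$ denotes $\set{U\in\cK:\partial(U)\leq d}$.
Let $d$ bound the depth of $\cU$.
The sum of the $e_{\cK,d}$ with $\cK\subseteq\cU$, plus $1$ if $1\in\cU$, denotes $\cU$.
\end{proof}

Restricting to a finite PA and combining Lemmas~\ref{lem:slices} and~\ref{lem:glue}, we obtain the following.

\begin{theorem}\label{thm:sufficient}
Let $q$ be a state of a finitely supported PA $A$.
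If $L_A(q)$ has bounded depth and its sequential slices are rational, then it is an spr-language.
\end{theorem}

\subsection{Computing the expressions}

Theorem~\ref{thm:sufficient} cannot be made effective.
The words that do not encode a halting run of a given deterministic machine on a given input form a context-free language~\cite{hartmanis}.
This language is always cofinite, and an expression for it would tell us whether the machine halts.
Matters improve when, as in~\cite{kblsz}, all states are translated together.

\begin{lemma}\label{lem:verify}
Given $A$ and spr-expressions $(e_q)_{q\in Q}$, it is decidable whether $\sem{e_q}=L_A(q)$ holds for all $q$.
\end{lemma}
\begin{proof}
First check that $1\in\sem{e_q}$ exactly when $1\in L_A(q)$, and that $\sem{e_q}\subseteq\set1$ for the states deleted from $G_A$.

Next, eliminate the unit rules of $G_A$ in the usual way, which preserves each $L(X)$.
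Read the rules as a system of equations.
It has exactly one solution in sets of non-empty pomsets, since it determines membership of each pomset from membership of strictly smaller ones.

By Theorem~\ref{thm:ls}, we can compute expressions for the candidate values $\sem{e_q}\setminus\set1$, $\set a$ and $\sem{e_r\parallel e_s}\setminus\set1$ of the variables $q$, $X_a$ and $X_t$.
By the same theorem, we can test whether they satisfy the equations.
By uniqueness and~\eqref{eq:vars}, all tests succeed exactly when the family is correct.
\end{proof}

Enumerating all families of expressions now gives the following.

\begin{theorem}\label{thm:effective}
There is an algorithm that halts on a finite PA $A$ if and only if every state of $A$ accepts an spr-language.
In that case it returns expressions $e_q$ with $\sem{e_q}=L_A(q)$ for all states $q$.
\end{theorem}

\subsection{Pure components}

Without two-sided components, no search is needed.
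We use a quantitative form of Parikh's theorem, which is proved in~\ref{app:parikh}.

\begin{lemma}\label{lem:parikh}
Consider a grammar with $s$ rules, in which each right-hand side is a parallel product of one or two variables or terminals.
The language of each variable is denoted by an expression of size $2^{O(s)}$ whose only operators are $+$, $\parallel$ and $\dagger$.
\end{lemma}

\begin{lemma}\label{lem:pure}
Suppose that all components reachable from $q$ are pure.
Then $L_A(q)$ has an expression of size $2^{O(|A|)}$.
Moreover, an expression for $L_A(q)$ can be computed in polynomial time if equal subexpressions are shared.
\end{lemma}
\begin{proof}
We treat the components from the bottom up.
Let $K$ have $k$ variables and $s_K\geq k$ rules.
Regard as terminals the variables outside $K$, and the right-hand sides that contain no variable of $K$.

If $K$ has no parallel edge, its rules are right-linear or left-linear.
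The algorithm of McNaughton and Yamada~\cite{my} then gives expressions of size $2^{O(s_K)}$, and runs in polynomial time with sharing.
Otherwise Lemma~\ref{lem:parikh} gives expressions of size $2^{O(s_K)}$.
After we substitute the earlier expressions for the terminals, the largest size has grown by a factor $2^{O(s_K)}$.
As $\sum_K s_K=O(|A|)$, the first claim follows.

For the second claim we treat components with parallel edges differently.
Take copies $X^{(0)},\dots,X^{(k)}$ of each variable.
Copy each rule with at most one variable on the right to every level.
Replace each rule $X\to Y\parallel Z$ with $Y,Z\in K$ by
\[
X^{(i)}\to Y^{(i)}\parallel Z^{(i-1)}\quad\text{and}\quad X^{(i)}\to Y^{(i-1)}\parallel Z^{(i)}\qquad(1\leq i\leq k).
\]
Then $X^{(i)}$ generates the yields of the derivation trees from $X$ of dimension (Strahler number) at most $i$.
In a grammar with $k$ variables, every derivation tree has the same Parikh image as one with the same root and dimension at most $k$~\cite[Section~2]{egkl}.
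So $X^{(k)}$ has the language of $X$.
Each level is linear in its own variables.
We solve it by the algorithm of McNaughton and Yamada, with $\parallel$ and $\dagger$ in place of $\cdot$ and $*$.
\end{proof}

\begin{theorem}\label{thm:pure}
Suppose that no two-sided component is reachable from $q$.
Then $L_A(q)$ is an spr-language if and only if no mixed component is reachable from $q$, which is decidable in polynomial time.
In that case it has an expression of size $2^{O(|A|)}$.
Size $2^{\Omega(|A|)}$ is necessary in the worst case, even for well-nested PAs.
\end{theorem}
\begin{proof}
Everything but the lower bound follows from Lemmas~\ref{lem:depth} and~\ref{lem:pure}.
For the lower bound, take $F=\set\top$, $\delta(q_0,a)=\top$ and $\gamma(q_{i+1},q_i,q_i)=\top$ for $i<n$.
This PA is well-nested and has size $O(n)$.
The state $q_n$ accepts a single pomset, with $2^n$ points.
By induction, an expression for a finite language has at least as many occurrences of letters as any of its pomsets has points.
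\end{proof}

\section{Expressions to automata}\label{sec:e2a}

For the other direction we adapt the translation of grammars in~\cite[Section~6]{kblsz}.
It gives a well-nested automaton of linear size.
We allow variables in the expressions, for use in Section~\ref{sec:undec}.

\begin{lemma}\label{lem:e2a}
Consider a finite system of equations $X=e_X$, where the $e_X$ are spr-expressions over $\Sigma$ and the variables.
One can construct a PA whose states, besides $\bot$ and $\top$, are the variables and subexpressions, and in which each of these accepts its value in the least solution.

For a single expression without variables, the same construction gives a well-nested PA of size linear in the number of distinct subexpressions.
\end{lemma}
\begin{proof}
The accepting states are $\top$, $1$, and those of the form $e^*$ or $e^\dagger$.
The transitions are
\begin{align*}
\delta(a,a)&=\top, & \gamma(e+f,e,\top)&=\top, & \gamma(e+f,f,\top)&=\top,\\
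\gamma(X,e_X,\top)&=\top, & \gamma(e\cdot f,e,\top)&=f, & \gamma(e\parallel f,e,f)&=\top,\\
&& \gamma(e^*,e,\top)&=e^*, & \gamma(e^\dagger,e,e^\dagger)&=\top.
\end{align*}
The equations~\eqref{eq:pa} become the semantic clauses for constants, letters, $+$, $\cdot$ and $\parallel$, together with
\[
X=e_X,\qquad e^*=1+e\cdot e^*,\qquad e^\dagger=1+(e\parallel e^\dagger).
\]
The intended values solve them.
Conversely, in any solution, the language of a state $e$ contains the value of $e$ at the languages of the variables, by induction on $e$.
The languages of the variables thus form a prefixed point of the given system, and contain its least solution.
So the intended values are the least solution of~\eqref{eq:pa}.

If there are no variables, every state below $e$ is $\bot$, $\top$ or a subexpression of $e$.
Hence the states $e^\dagger$ are recursive and all others are sequential.
\end{proof}

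Together with Lemmas~\ref{lem:depth} and~\ref{lem:pure}, this yields a normalisation result.

\begin{corollary}
Let $A$ be finite, with no two-sided component reachable from $q$.
If $L_A(q)$ is an spr-language, then a well-nested PA accepting it can be computed in polynomial time.
\end{corollary}

We can now state the exact Kleene theorem.

\begin{theorem}\label{thm:main}
Let $A$ be a finitely supported PA.
\begin{enumerate}
\item[(i)] A state $q$ accepts an spr-language if and only if $L_A(q)$ has bounded depth and all its sequential slices are rational.
\item[(ii)] All states accept spr-languages if and only if, for every state $q$, the language $L_A(q)$ has bounded depth and $L_A(q)|^{\cdot}_\Delta$ is rational for every finite set $\Delta$ of $\cdot$-primes.
\end{enumerate}
An arbitrary language $\cU\subseteq\SP$, and so the language of a state of an arbitrary PA, is an spr-language if and only if it meets the four conditions of Lemma~\ref{lem:glue}.
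\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:e2a} and~\ref{lem:wn}, an spr-language is accepted by a finite PA with only pure components.
It therefore meets the four conditions, by Lemmas~\ref{lem:depth} and~\ref{lem:slices}.
This proves necessity in all three statements.
Sufficiency in the last statement is Lemma~\ref{lem:glue}, and in (i) it is Theorem~\ref{thm:sufficient}.

For sufficiency in (ii), we may assume that $A$ is finite.
By Lemma~\ref{lem:slices}, each sequential slice is a finite union of languages $L(Y)|^\cdot_\Delta$.
Such a language is rational by assumption if $Y$ is a state, and empty if $Y=X_a$.
Let $Y=X_t$, where $t$ has threads $r$ and $s$.
A $\cdot$-composite element of $L(X_t)$ arises only when one thread contributes $1$.
So $L(X_t)|^\cdot_\Delta$ is the union of none, one or both of $L_A(r)|^\cdot_\Delta$ and $L_A(s)|^\cdot_\Delta$.
Now apply (i).
\end{proof}

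\begin{example}
No condition in (i) can be dropped.
The least solution of $X=1+a\cdot X\cdot b$ has bounded depth and a non-rational slice.
The least solution of $X=a+(a\parallel X)\cdot a$ has finite sequential slices and unbounded depth.
Finally, $\set{a^n\parallel b^n:n\geq1}$, with $a^n$ and $b^n$ words, is accepted by a PA with one fork for each $n$.
It has bounded depth and finite sequential slices, but infinitely many quotients.
Hence finite support is needed too.
\end{example}

\section{Undecidability}\label{sec:undec}

We show that the algorithm of Theorem~\ref{thm:effective} cannot be turned into a decision procedure.
The usual grammars for invalid computations do not help here, as their auxiliary variables are non-rational whether or not the machine halts.
We need a system in which halting makes \emph{every} variable rational.

A \emph{Fractran program} consists of positive fractions $c_1/d_1,\dots,c_k/d_k$ in lowest terms, and an integer $n_0\geq1$.
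Say that $i$ \emph{applies} to $n$ if $i$ is least with $d_i\mid n$.
The run is given by $n_{t+1}=c_in_t/d_i$, where $i$ applies to $n_t$, and it halts when no index applies.
Halting is $\Sigma^0_1$-complete~\cite{conway}.

Over the alphabet $\set{a,\#,\$}$, we write the run outwards from a centre, on alternating sides.
Put $h_{-1}=\$$ and, whenever $n_t$ is defined,
\[
h_t=h_{t-1}\,a^{n_t}\#\quad(t\text{ even}),\qquad h_t=\#a^{n_t}\,h_{t-1}\quad(t\text{ odd}).
\]
Let $t$ range over the even indices for which $n_t$ is defined, and $j,\ell,m$ over the natural numbers.
Define
\begin{align*}
H^0&=\set{h_t},\\
P^0&=\set{h_{t-1}a^j : j\leq n_t},\\
E^0_i&=\set{a^{c_im}h_{t-1}a^{d_im} : d_im\leq n_t},\\
B^0_i&=\set{a^{\ell}h_{t-1}a^{d_im} : \ell\leq c_im,\ d_im\leq n_t}.
\end{align*}
Define $H^1$, $P^1$, $E^1_i$ and $B^1_i$ likewise for odd $t\geq1$, exchanging the blocks on the two sides of $h_{t-1}$.
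The sets $E$ check a step of the run, while the sets $P$ and $B$ bound the length of incomplete blocks.
If the program halts, all these sets are finite.

\begin{lemma}\label{lem:system}
From the program one can compute a morphism $\eta$ from $\set{a,\#,\$}^*$ to a finite monoid, and a system of equations whose right-hand sides are rational expressions over letters and variables, with the following property.
Its least solution consists of the languages $\eta^{-1}(\mu)\setminus Y$, where $\mu$ ranges over the monoid and $Y$ over the sets above.
\end{lemma}
\begin{proof}
No set contains a word of $a^*$.
Every other word is uniquely of the form $a^\ell za^j$, where $z$ begins and ends with a letter other than $a$.
The definitions give the following recurrences.
\begin{itemize}
\item $a^\ell za^j\in E^0_i$ if and only if $za^j\in P^0$ and one of the following holds: $\ell=j=0$; or $\ell\geq c_i$, $j\geq d_i$ and $a^{\ell-c_i}za^{j-d_i}\in E^0_i$.
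\item $a^\ell za^j\in B^0_i$ if and only if $za^j\in P^0$ and one of the following holds: $\ell=j=0$; or $j\geq d_i$ and $a^{\max(\ell-c_i,0)}za^{j-d_i}\in B^0_i$.
\end{itemize}
Let $T_i$ be the rational set of words that begin with a letter other than $a$, and whose longest suffix in $a^*$ has a length to which $i$ applies.
The sets $T_i$ are disjoint.
\begin{itemize}
\item $w\in P^1$ if and only if $w=a^\ell y\#$ for some $\ell$, $i$ and $y\in T_i$ such that $y\#\in H^0$ and $a^\ell y\in B^0_i$.
\item $w\in H^1$ if and only if $w=\#a^\ell y\#$ for some $\ell$, $i$ and $y\in T_i$ such that $y\#\in H^0$ and $a^\ell y\in E^0_i$.
\end{itemize}
Indeed, $y\#\in H^0$ means that $y=h_{t-1}a^{n_t}$ for an even $t$.
The last conditions then say that $\ell\leq n_{t+1}$ and $\ell=n_{t+1}$, respectively.
Note that $w$ determines $\ell$, $y$ and $i$.

The sets $E^1_i$, $B^1_i$, $P^0$ and $H^0$ satisfy the mirror images of these recurrences, with superscripts exchanged.
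The only difference is that $P^0$ also contains the words $\$a^j$ with $j\leq n_0$, and $H^0$ also contains $h_0$.

In each recurrence, a rational condition on the word selects a case.
That case accepts, rejects, or requires that one or two uniquely determined factors lie in given sets.
The complement $\overline Y$ of each set therefore satisfies an equation
\[
\overline Y=K\ \cup\ \bigcup_p\Bigl(K_p\cap R_p\cdot(\overline{Y_p}\cap K'_p)\cdot R'_p\Bigr),
\]
with a finite union and computable rational languages $K,K_p,K'_p,R_p,R'_p$.

Let $\eta$ recognise all the $K_p$ and $K'_p$, and write $Z_\mu$ for $Z\cap\eta^{-1}(\mu)$.
Then $\overline Y_\mu$ is the union of $K_\mu$ and the products
\[
(R_p)_{\mu_1}\cdot(\overline{Y_p})_{\mu_2}\cdot(R'_p)_{\mu_3}
\quad\text{with}\quad \mu_1\mu_2\mu_3=\mu\in\eta(K_p),\ \ \mu_2\in\eta(K'_p).
\]
This is the required system.
Its equations refer only to strictly shorter words, except that those for $E$ and $B$ may refer to $P$ on the same word, and those for $P$ to $H$.
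By induction on length, it has exactly one solution.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Over any non-empty alphabet, the set of finite PAs all of whose states accept spr-languages is $\Sigma^0_1$-complete.
Over three letters, this holds already for PAs that accept only words.
No computable function of $|A|$ bounds the size of the smallest expressions for the states of the PAs in this set.
\end{theorem}
\begin{proof}
The set is in $\Sigma^0_1$ by Theorem~\ref{thm:effective}.
Given a program, apply Lemma~\ref{lem:e2a} to the system of Lemma~\ref{lem:system}.

If the program halts, every set $Y$ is finite.
Each variable is then rational, and so is each subexpression.

If it does not halt, $H^0$ is infinite.
Each $h_t\in H^0$ has exactly one $\$$, with $t/2$ occurrences of $\#$ before it and $t/2+1$ after it.
The prefixes ending in $\$$ thus give distinct left quotients of $H^0$, so $H^0$ is not rational.
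Hence some state accepts a non-rational word language.
By Theorem~\ref{thm:main}, with $\Delta=\set{a,\#,\$}$, this is not an spr-language.

For a single letter $a$, replace $\#$ and $\$$ in the system by $a\parallel a$ and $a\parallel a\parallel a$.
These are $\cdot$-primes, and the same argument applies with $\Delta$ changed accordingly.

Finally, a computable bound would leave finitely many families of expressions to test with Lemma~\ref{lem:verify}, and the set would be decidable.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is~\cite{kblsz}, from which we take the automata, their connection with grammars, and the observation that unbounded depth and non-rational word languages both obstruct a translation.
Theorem~\ref{thm:main} shows that, once words are read in context, there is no other obstruction.
By Lemma~\ref{lem:wn}, even Theorem~\ref{thm:pure} covers all finite well-nested PAs.
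The same authors later treated fork-acyclic PAs and expressions without $\dagger$~\cite{kblsz21}.

Lodaya and Weil related their \emph{branching automata} to expressions under bounded width~\cite{lw00} and bounded nesting depth~\cite{lw01}.
Bedon~\cite{bedon21} proved branching automata equivalent to a version of pomset automata, and compared subclasses of the two models.
For PAs without empty threads, the equivalence of rationality and bounded depth should be credited to this line of work.
\'Esik and N\'emeth~\cite{en} have an exact and decidable criterion for \emph{parenthesising automata}, where neither product commutes.
Branching and parenthesising automata cannot accept non-rational word languages, so the condition on slices has no counterpart there.
Bozga, Iosif and Zuleger~\cite{biz} study grammars for the recognisable series-parallel languages, a class incomparable with the spr-languages.

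Lemma~\ref{lem:glue} is an argument in the style of Myhill and Nerode.
Related finite partitions are used to prove closure under Boolean operations in~\cite{bedon15,ls}.
The view of a pomset as a tree with rational or semilinear conditions on siblings is familiar from unranked tree automata~\cite{thatcher,ssmh}.

Our classification of components extends Chomsky's notion of self-embedding~\cite{chomsky}, in the form used by Nederhof~\cite{nederhof}.
The pumps in the appendix are Parikh's~\cite{parikh}; we combine them with the usual balanced splitting of trees to control size.
Esparza, Ganty, Kiefer and Luttenberger~\cite{egkl} give an exponential bound for Parikh-equivalent finite automata, and use the same doubling example for their lower bound.

Meyer and Fischer~\cite{mf} showed that no computable function bounds the size of a finite automaton in terms of an equivalent context-free grammar.
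Theorem~\ref{thm:undecidable} shows that this persists when every variable of the grammar is rational.

\section{Further work}\label{sec:further}

Theorem~\ref{thm:pure} is tight in the number of states and transitions.
A PA with $n$ states can have about $n^3$ forks, and we do not know whether size $2^{O(n)}$ always suffices when all components are pure.

Our translations are proved correct in the language model.
It would be useful to know which systems~\eqref{eq:pa} have a least solution in every bi-Kleene algebra.
One may also ask whether slices have an analogue in the presence of the exchange law, where a thread can no longer be separated from its context.

\appendix

\section{Expressions for parallel recursion}\label{app:parikh}

\begin{proof}[Proof of Lemma~\ref{lem:parikh}]
We may assume that each variable $X$ has $s_X\geq1$ rules, so there are $k\leq s$ variables.
The nodes of a derivation tree are labelled by variables, and each \emph{expanded} node carries a rule.

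A \emph{piece} of type $(X,H)$ is a derivation tree with root $X$ of one of two kinds.
Either all nodes are expanded, and $H=\varnothing$, or exactly one leaf, the \emph{hole}, is not expanded, and $H$ is its label.
The path from the root to the hole is the \emph{spine}; it is empty if there is no hole.
The \emph{yield} of a piece is the parallel product of the terminals in its rules.
A variable \emph{occurs} in a piece if it labels an expanded node.
A \emph{pump at $Z$} is a piece of type $(Z,Z)$ whose root is expanded.
It can be inserted into any piece in which $Z$ occurs.

\medskip\noindent\emph{Removing pumps.}
A \emph{repetition} is a pair of nodes with the same label, one a proper ancestor of the other, that are both on the spine or both off it.
The part between them is a pump, and cutting it out preserves the type of the piece.
A piece is \emph{simple} if it has no repetition.
A pump is \emph{basic} if its only repetition consists of its root and its hole.

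In a piece that is not simple, a repetition whose pump has the fewest nodes gives a basic pump.
Repeating this, the yield of any piece $\tau$ is the yield of a simple piece of the same type, in parallel with yields of basic pumps at variables that occur in $\tau$.

\medskip\noindent\emph{Simple pieces.}
We build expressions $\sigma(X,H)$ and $\pi(Z)$ for the yields of the simple pieces of type $(X,H)$ and of the basic pumps at $Z$.
Unfold the grammar from the root.
At each node, sum over its rules and, on the spine, over the child that continues the spine.
End the spine with $1$ when it reaches the label of the hole, not counting the root of a pump.
Put $0$ wherever another repetition would arise.

Along a branch of this recursion, each variable is expanded at most twice, once on the spine and once off it.
Expanding $X$ adds $O(s_X)$ symbols and recursive calls.
For some constant $c$, the size is thus at most $\prod_X(c\,s_X)^2=2^{O(s)}$.

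\medskip\noindent\emph{Forcing variables to occur.}
For each type $(X,H)$ and set $W$ of variables, we build an expression $g(X,H,W)$ with two properties.
\begin{enumerate}
\item[(a)] Each element of $\sem{g(X,H,W)}$ is the yield of a piece of type $(X,H)$ in which all variables of $W$ occur.
\item[(b)] The yield of each such piece $\tau$ is an element of $\sem{g(X,H,W)}$, in parallel with yields of basic pumps at variables that occur in $\tau$.
\end{enumerate}
For empty $W$, take $\sigma(X,H)$.
Now let $m=|W|\geq1$.
Consider a piece $\tau$ as in (b), and mark one expanded node for each variable of $W$.
Call a node \emph{heavy} if its subtree has more than $m/2$ marks.

If $\tau$ has no hole, remove the rule at the lowest heavy node.
This leaves the piece above that node and the pieces at its children, each with at most $m/2$ marks.

If $\tau$ has a hole, remove the rule at the lowest heavy node of the spine.
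The piece above it and the piece at its child on the spine each have at most $m/2$ marks.
There may be one more child, whose piece has no hole.
If that child is heavy, split its piece at its lowest heavy node, as before.

In all cases, $\tau$ is assembled from at most two rules and at most five pieces, each piece having at most $m/2$ marks.
A \emph{plan} consists of these rules, one of the boundedly many ways of assembling them with the pieces, and an assignment of the variables in $W$.
Each variable is assigned either to a rule of which it is the left-hand side, or to a piece, and no piece receives more than $m/2$ variables.
A plan determines the type $(X_i,H_i)$ and the assigned set $W_i$ of each piece.
There are $O(s^27^m)$ plans.

Let $g(X,H,W)$ be the sum, over all plans, of the parallel product of the terminals in its rules and the expressions $g(X_i,H_i,W_i)$.
By induction on $m$, assembling pieces gives (a), and the splitting above gives (b).

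Let $T(m)$ be the largest size of these expressions for $|W|\leq m$.
For some constant $c'$ we have $T(m)\leq c's^27^m\,T(\lfloor m/2\rfloor)$, and hence
\[
T(k)\leq(c's^2)^{1+\log_2k}\;49^k\;T(0)=2^{O(s)} .
\]

\medskip\noindent\emph{The expression.}
With $W$ ranging over all sets of variables, consider
\[
\sum_{W}\ g(X,\varnothing,W)\parallel\Bigl(\sum_{Z\in W}\pi(Z)\Bigr)^{\dagger}.
\]
Its size is $2^{O(s)}$.
Each of its elements is generated by $X$, by (a) and insertion of pumps.
Conversely, it contains the yield of every derivation tree from $X$, by (b) applied to the set $W$ of variables that occur in that tree.
\end{proof}

\end{document}
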